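\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\dd}{{\rm d}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\fNL}{f_{\rm NL}}
\newcommand{\gNL}{g_{\rm NL}}
\newcommand{\tr}{{\rm tr}\,}

\title{Operator mixing in holographic multi-field inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study inflation dual to a CFT deformed by any number of nearly marginal operators with arbitrary OPE coefficients. At leading order in conformal perturbation theory we obtain from the boundary theory the tree-level $n$-point functions of adiabatic and entropy perturbations, for all $n$, and find a necessary and sufficient condition for the conservation of the curvature perturbation. Arbitrarily weak mixing changes the long wavelength tilt of the late time spectrum by a finite amount. For non-negative OPE coefficients this tilt is a weighted average of the UV anomalous dimensions, and the non-Gaussianity obeys a tower of positivity bounds, beginning with $\fNL\geq0$ and $\gNL\geq\frac23\fNL^2$ up to slow-roll terms. We also solve in closed form a family of non-separable models with arbitrarily many fields.
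\end{abstract}

\section{Introduction}

If the wave function of an inflating universe is the partition function of a three-dimensional quantum field theory (QFT) \cite{Strominger,Maldacena,MS}, then the statistics of the primordial perturbations are encoded in a renormalisation group (RG) flow. This idea becomes quantitative when the flow joins two nearby fixed points. Conformal perturbation theory then applies even at strong coupling, and cosmological observables become functions of operator dimensions and operator product expansion (OPE) coefficients.

For one nearly marginal operator the programme is well developed. The spectra and bispectra were computed in Refs.~\cite{BMS,GU13}, higher orders in slow roll in Ref.~\cite{McFadden} and more general interactions in Ref.~\cite{Isono}. The conservation of the curvature perturbation $\zeta$ was analysed in Refs.~\cite{GU14,GU16}.

Less is known for several operators. Garriga, Skenderis and Urakawa \cite{GSU} computed the adiabatic and entropy power spectra assuming that all mixed three-point functions vanish, so that the flow separates into single field flows. They found that $\zeta$ evolves outside the horizon, and that its late time spectrum is that of the most marginal operator alone. These spectra were matched to a bulk computation in Ref.~\cite{GUV}, and the masses of the entropy fields were constrained in Ref.~\cite{ACDP}. Operator mixing and higher point functions were left open in Ref.~\cite{GSU}. To our knowledge no boundary computation of either has appeared for the multi-field case.

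In this paper we treat both. Let the operators have UV dimensions $3-\lambda_a$, with $0<\lambda_1\leq\dots\leq\lambda_A\ll1$, and let $3+\omega$ be their largest IR dimension. Our results are the following.
\begin{enumerate}
\item For arbitrary OPE coefficients, the correlators of adiabatic and entropy perturbations are given by the sum over trees (\ref{master}). The power spectrum of $\zeta$ is conserved if and only if the deformation is by a scaling operator that closes under its own OPE, and then so are its higher correlators.
\item At late times $\zeta$ is the logarithm of the most marginal non-linear scaling field. Its tilt at long wavelengths is $n_s-1=-2\omega\leq-2\lambda_1$, unless a certain amplitude $F_1$ vanishes. It does vanish in the separable model, whose prediction is unstable to mixing.
\item For non-negative OPE coefficients that connect all the operators, and positive IR couplings, $F_1$ cannot vanish, $\omega$ is a weighted average of the $\lambda_a$, and at long wavelengths
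\begin{equation}
\fNL\geq0\,,\qquad \gNL\geq\frac23\fNL^2-\frac59\lambda_1\fNL\,. \label{intro}
\end{equation}
These are the first two of infinitely many inequalities.
\item In a family of non-separable models we find $\zeta$ in closed form. There $\gNL=\fNL^2+\frac{25}{108}\lambda_1^2$ on all scales.
\end{enumerate}

The sum over trees coincides with the prediction of the bulk $\delta N$ formalism \cite{Starobinsky,SS,LR,BKSW}, whose RG interpretation in the bulk was given in Ref.~\cite{DRS}. What is new in the first item is the boundary derivation and the criterion in terms of the OPE. The other items are also new, as far as we know, as statements about the bulk models. It is known that diverging trajectories can generate large non-Gaussianity \cite{EMST} and that particular models relate $\gNL$ to $\fNL^2$ \cite{STYY}. The model-independent inequalities of Refs.~\cite{SY,Green} bound $\tau_{\rm NL}$, whereas (\ref{intro}) bounds $\gNL$ and the sign of $\fNL$.

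The paper is organised as follows. Sec.~\ref{Sec:prelim} recalls the holographic dictionary and Sec.~\ref{Sec:QFT} describes the dual QFT. In Sec.~\ref{Sec:primordial} we compute the primordial correlators and their time dependence. Sec.~\ref{Sec:IR} derives the long wavelength bounds, Sec.~\ref{Sec:example} presents the solvable example and Sec.~\ref{Sec:conclusions} concludes. Weak mixing of either sign is worked out in Appendix~\ref{App:weak}.

\section{Preliminaries} \label{Sec:prelim}

\subsection{Wave function}

We take as given the dictionary used in Ref.~\cite{GSU}. The spatial metric $h$ and the bulk scalars are identified with the metric and the couplings $g_a(\bx)$ of the QFT, and the renormalisation scale $\mu$ is proportional to the scale factor. The probability density is
\begin{equation}
|\psi[h,g]|^2\propto e^{-\cW[h,g;\mu]}\,,\qquad \cW=-2\,{\rm Re}\ln Z_{{\rm QFT}_+}\,,
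\end{equation}
where QFT$_+$ is the analytic continuation of an ordinary large $N$ QFT. At leading order the continuation reverses the sign of the two-point function. As in Ref.~\cite{GSU}, we omit gravitational waves.

\subsection{Correlators in the bulk}

We normalise the CFT operators by $\langle O_aO_b\rangle=c_0\delta_{ab}/r^{6-2\lambda_a}$. At large $N$ all connected correlators are of order $c_0\gg1$. The leading bulk correlators are therefore tree diagrams built from the Taylor coefficients $\cW^{(n)}$ of $\cW$ about the background. Local Jacobians in the measure are of order $c_0^0$ and affect only loops, so we may change variables freely.

The Fourier transform of $r^{-6}$ is $\pi^2k^3/12$, so in the marginal limit
\begin{equation}
\cW^{(2)}_{ab}=\frac{\pi^2}{6}c_0k^3\delta_{ab}\,,\qquad
\langle\delta g_a(\bk)\delta g_b(-\bk)\rangle'=\frac{2\pi^2\cP_0}{k^3}\delta_{ab}\,,\qquad
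\cP_0\equiv\frac{3}{\pi^4c_0}\,. \label{free}
\end{equation}
A prime removes the factor $(2\pi)^3\delta(\sum\bk_i)$. For Einstein gravity, with $\kappa^2=8\pi G$ and the usual normalisation \cite{BMS}, $\cP_0=(\kappa H/2\pi)^2$.

\section{Dual quantum field theory} \label{Sec:QFT}

\subsection{RG flow}

We deform a parity invariant CFT by $\int\dd^3\bx\,\mu^{\lambda_a}g_aO_a$, with all $\lambda_a$ of the same order $\lambda\ll1$. We assume that the only operators of dimension near or below three in the OPE of the $O_a$ are the identity, the $O_a$ and the stress tensor. Let $C_{abc}$ be $4\pi/c_0$ times the coefficient of $\langle O_aO_bO_c\rangle$. It is totally symmetric, of order one, and otherwise arbitrary.

Write $t=\ln\mu$, $\Lambda={\rm diag}(\lambda_a)$ and $Q_a(g)=\frac12C_{abc}g_bg_c$. The leading beta function is \cite{GSU}
\begin{equation}
\dot g=\beta(g)=-\Lambda g+Q(g)=\nabla U\,,\qquad
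U=-\frac12g\cdot\Lambda g+\frac16C_{abc}g_ag_bg_c\,, \label{beta}
\end{equation}
where a dot denotes $\dd/\dd t$. The Hubble rate of the dual cosmology is $H\propto e^{-U/2}$. We denote the flow map of (\ref{beta}) by $R_t$, and introduce the symmetric matrix
\begin{equation}
\Gamma_{ab}(g)=\partial_a\beta_b=-\Lambda_{ab}+C_{abc}g_c\,.
\end{equation}

In the variables $g/\lambda$ and $\lambda t$ the flow (\ref{beta}) is independent of $\lambda$, and the omitted terms of $\beta$ are of relative order $\lambda$. ``Leading order'' will mean $c_0\to\infty$, followed by $\lambda\to0$ with these variables fixed. Late times and long wavelengths refer to the asymptotics of the resulting formulae.

\subsection{Fixed points} \label{SSec:FP}

The background $\bar g(t)$ runs from a fixed point $g_*\neq0$ at $t=-\infty$ to the origin at $t=+\infty$. We assume that $\Gamma_*\equiv\Gamma(g_*)$ is invertible, so that $g_*$ is approached exponentially. The IR dimensions are three plus the eigenvalues of $\Gamma_*$, the largest of which is $\omega$. Since $Q(g_*)=\Lambda g_*$,
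\begin{equation}
\Gamma_*g_*=-\Lambda g_*+2Q(g_*)=\Lambda g_*\,. \label{Euler}
\end{equation}
For equal $\lambda_a$ this is the familiar universal eigenvalue of a one-loop fixed point (see e.g.\ Ref.~\cite{RS}). In general it gives
\begin{equation}
\omega\geq\frac{g_*\cdot\Lambda g_*}{|g_*|^2}\geq\lambda_1\,. \label{omega}
\end{equation}

Such backgrounds need no tuning of $C\neq0$. Let $u$ maximise $C_{abc}u_au_bu_c$ subject to $u\cdot\Lambda u=1$, with maximum $\gamma>0$. Then $g_*=2u/\gamma$ is a fixed point, and it maximises $U$ on the ellipsoid $g\cdot\Lambda g=4/\gamma^2$. Hence $\Gamma_*$ has at most one positive eigenvalue, and by (\ref{omega}) exactly one. For invertible $\Gamma_*$ the set $U>U(g_*)$ has two components near $g_*$, each containing an outgoing trajectory. This set does not meet the ellipsoid, and the component containing the points $(1-\epsilon)g_*$ lies inside it. Since $U$ increases along the flow, that trajectory stays inside. There $g\cdot\nabla U<0$ for $g\neq0$, so it ends at the origin.

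\subsection{Local couplings} \label{SSec:local}

We need two standard properties of the renormalised generating functional.

The first is the local RG equation \cite{Osborn,Nakayama}, applied to holographic cosmology in Ref.~\cite{KN}. In three dimensions, when no currents or lower dimension scalars are sourced, $\cW$ is annihilated by $\int\sigma(\bx)(2h_{ij}\,\delta/\delta h_{ij}+\beta_a\,\delta/\delta g_a)$ up to a parity odd anomaly, which is absent here. In integrated form,
\begin{equation}
\cW[e^{2\sigma}h,R_\sigma(g);\mu]=\cW[h,g;\mu]\,, \label{localRG}
\end{equation}
where $R_{\sigma(\bx)}$ acts on $g(\bx)$ point by point. A constant Weyl rescaling is a rescaling of $\mu$, so in flat space
\begin{equation}
\cW[\delta,R_{\ln(\mu/k)}(g);\mu]=\cW[\delta,g;k]\,. \label{CS}
\end{equation}

The second is the finiteness of renormalised perturbation theory. Poles in $\lambda$ come from colliding insertions. Those multiplying the $O_a$ are absorbed in the couplings. The identity gives none, since there is no parity even counterterm with three derivatives. There are no infrared divergences at generic momenta, because correlators fall off as $r^{-6}$. Thus, when the momenta are comparable to the renormalisation scale $k$ and $\bar g=O(\lambda)$,
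\begin{equation}
\cW^{(2)}_{ab}=\frac{\pi^2}{6}c_0k^3\big(\delta_{ab}+O(\lambda)\big)\,,\qquad
\cW^{(n)}=c_0k^3\,O(\lambda^0)\quad(n\geq3)\,. \label{finite}
\end{equation}
The continuation to QFT$_+$ acts on these finite coefficients and introduces no inverse powers of $\lambda$. We will not need the values of the higher coefficients.

\section{Primordial perturbations} \label{Sec:primordial}

\subsection{Adiabatic and entropy perturbations}

Consider modes of wavenumber of order $k$ at a later time $\mu$. Subscripts $k$ and $\mu$ will denote background values at these scales. By (\ref{CS}), the couplings on the flat slice at $\mu$ are $R_{\ln(\mu/k)}(g)$, where $g(\bx)=\bar g_k+\delta g(\bx)$ is distributed according to $\cW[\delta,g;k]$. By (\ref{localRG}), this configuration is equivalent to the metric $e^{2\zeta}\delta_{ij}$ with couplings $R_{\ln(\mu/k)+\zeta}(g)$.

We fix $\zeta(\bx)$ by requiring $U$, and hence $H$, to be uniform. Define $\cN(g)$ by
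\begin{equation}
U\big(R_{\cN(g)}(g)\big)=U(\bar g_\mu)\,. \label{defN}
\end{equation}
Since $\dot U=|\beta|^2>0$, the function $\cN$ is analytic near the trajectory, and
\begin{equation}
\beta\cdot\nabla\cN=-1\,. \label{clock}
\end{equation}
With $e=\beta/|\beta|$ and $P=1-e_\mu e_\mu^T$, the curvature and entropy perturbations are
\begin{equation}
\zeta=\cN(g)-\cN(\bar g_k)\,,\qquad s=P\big(R_{\cN(g)}(g)-\bar g_\mu\big)\,. \label{zetas}
\end{equation}
Their first derivatives at $\bar g_k$ are
\begin{equation}
\nabla\cN=-\frac{M^T\beta_\mu}{|\beta_\mu|^2}\,,\qquad \frac{\partial s}{\partial g}=PM\,,\qquad
M={\rm T}\exp\int_{\ln k}^{\ln\mu}\dd t\,\Gamma(\bar g(t))\,, \label{linear}
\end{equation}
where $M$ is the Jacobian of the flow. At linear order these are the variables of Refs.~\cite{GWBM,GSU}.

\subsection{Correlators from holography}

Let $\Phi^I(g)$ stand for $\zeta$ or a component of $s$. We compute their connected $n$-point function when all momenta, and their partial sums, are comparable to $k$.

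Expand each $\Phi^I$ in $\delta g$, and express the result through connected correlators of $\delta g$. By (\ref{finite}), the connected $m$-point correlator of $\delta g$ is $O(c_0^{1-m})$ with no inverse powers of $\lambda$. A term containing $J$ such correlators, of orders $m_j\geq2$, is then of order $c_0^{-\sum(m_j-1)}$. Connectedness requires $\sum(m_j-1)\geq n-1$, and the leading terms saturate this. They contain $\sum m_j=n-1+J$ derivatives of the $\Phi^I$.

Each $\Phi^I$ is a fixed power of $\lambda$ times a function of $g/\lambda$, so each derivative brings a factor $1/\lambda$. The dominant terms therefore have the largest possible $J$, namely $J=n-1$ with all $m_j=2$. These are the trees whose vertices are the $n$ external points and whose edges are the propagators (\ref{free}). We obtain
\begin{equation}
\big\langle\Phi^{I_1}(\bk_1)\cdots\Phi^{I_n}(\bk_n)\big\rangle'_{\rm conn}
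=\sum_{T}\Big[\bigotimes_{i=1}^n\nabla^{d_i}\Phi^{I_i}\Big]_T\ \prod_{\ell\in T}\frac{2\pi^2\cP_0}{q_\ell^3}\,, \label{master}
\end{equation}
up to terms of relative order $\lambda$. The sum runs over labelled trees on $\{1,\dots,n\}$, and $d_i$ is the degree of vertex $i$. The derivatives are evaluated at $\bar g_k$, and $[\ ]_T$ contracts one pair of indices along each edge $\ell$. The momentum $q_\ell$ is the magnitude of the sum of the $\bk_i$ on one side of that edge. The higher point functions of the CFT have dropped out, and only $\lambda_a$, $C_{abc}$ and $c_0$ remain.

For $n=2$, with $\Sigma=MM^T$, the power spectra are
\begin{equation}
\cP_\zeta=\cP_0\frac{\beta_\mu\cdot\Sigma\beta_\mu}{|\beta_\mu|^4}\,,\qquad
\cP_{\zeta s}=-\cP_0\frac{P\Sigma\beta_\mu}{|\beta_\mu|^2}\,,\qquad
\cP_{ss}=\cP_0\,P\Sigma P\,. \label{spectra}
\end{equation}
For $n=3,4$ the correlators of $\zeta$ have the local form, with
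\begin{equation}
\frac65\fNL=\frac{\cN_a\cN_b\cN_{ab}}{|\nabla\cN|^4}\,,\qquad
\tau_{\rm NL}=\frac{\cN_a\cN_{ab}\cN_{bc}\cN_c}{|\nabla\cN|^6}\,,\qquad
\frac{54}{25}\gNL=\frac{\cN_a\cN_b\cN_c\cN_{abc}}{|\nabla\cN|^6}\,. \label{NL}
\end{equation}

There are two checks. In the separable case $M$ is diagonal with entries $\beta_{\mu a}/\beta_{ka}$, and (\ref{spectra}) reduces to the result of Ref.~\cite{GSU}. For one operator, the coupling at scale $k$ is $g=\phi k^{-\lambda}/(1+\phi k^{-\lambda}/g_*)$ in terms of the UV source $\phi$. Our power counting says that $\cW$ is effectively quadratic in $\delta g$, so its third derivative with respect to $\phi$ is
\begin{equation}
\cW^{(3)}=\frac{g''(\phi)}{g'(\phi)}\sum_{j=1}^3\cW^{(2)}(k_j)
=-\frac{2k^{-\lambda}}{g_*+\phi k^{-\lambda}}\sum_{j=1}^3\cW^{(2)}(k_j)\,.
\end{equation}
This is the three-point function found in Sec.~2.3 of Ref.~\cite{BMS} by resumming conformal perturbation theory directly.

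\subsection{Conservation of $\zeta$}

Eq.~(\ref{clock}) fixes the component of $\nabla\cN$ along $\beta_k$, so
\begin{equation}
\cP_\zeta=\cP_0\left(|\beta_k|^{-2}+|(\nabla\cN)_\perp|^2\right)\,. \label{split}
\end{equation}
The transverse part vanishes at $\mu=k$. Hence $\cP_\zeta$ is conserved exactly when $\nabla\cN$ is independent of $\mu$. Using $\dot\beta=\Gamma\beta$ and $\dot M=\Gamma M$ in (\ref{linear}),
\begin{equation}
\frac{\partial}{\partial\ln\mu}\nabla\cN=-\frac{2}{|\beta_\mu|}M^T\dot e_\mu\,,
\end{equation}
which is the boundary form of the sourcing of $\zeta$ by turns \cite{GWBM}. As $M$ is invertible, conservation for even one value of $k$ is equivalent to $\dot e=0$ on an interval, and by analyticity everywhere.

A straight trajectory ending at the origin has the form $\bar g=\sigma(t)e$. The vector $-\sigma\Lambda e+\sigma^2Q(e)$ must then be parallel to $e$ for a range of $\sigma$. We conclude that \emph{$\cP_\zeta$ is conserved if and only if}
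\begin{equation}
\bar g\parallel e\,,\qquad \Lambda e\parallel e\,,\qquad Q(e)\parallel e \label{criterion}
\end{equation}
\emph{for a constant vector $e$.} That is, $e_aO_a$ is a scaling operator whose OPE with itself contains no other nearly marginal scalar.

In this case all correlators (\ref{master}) of $\zeta$ are conserved. Indeed, $\nabla\cN$ is parallel to $e$ at every point of the line. Differentiating along the line, $\nabla^m\cN$ contracted with $m-1$ copies of $e$ is again parallel to $e$. Removing the leaves of a tree one at a time, we see that every edge carries the vector $e$. Only $-1/(e\cdot\beta)$ and its derivatives along the line then appear, and they do not involve $\mu$. For $A=1$ this agrees with the general argument of Ref.~\cite{GU16}.

\subsection{Late time limit} \label{SSec:late}

Let $\Pi$ project onto the eigenspace of $\Lambda$ with eigenvalue $\lambda_1$, and let $|Q(g)|\leq q|g|^2$ for complex $g$. The inequality $\dd|g|/\dd t\leq-\lambda_1|g|+q|g|^2$ gives $|R_t(g)|\leq2|g|e^{-\lambda_1t}$ in the ball $|g|\leq\lambda_1/2q$. Every point of the trajectory has a complex neighbourhood that enters this ball in finite time. On that neighbourhood
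\begin{equation}
e^{\lambda_1t}R_t(g)=e^{(\lambda_1-\Lambda)t}g+\int_0^t\dd t'\,e^{(\lambda_1-\Lambda)(t-t')}e^{\lambda_1t'}Q(R_{t'}(g))\,,
\end{equation}
and the integrand is $O(e^{-\lambda_1t'})$. The left side thus converges uniformly to the analytic function
\begin{equation}
y(g)=\Pi g+\int_0^\infty\dd t'\,e^{\lambda_1t'}\,\Pi\,Q(R_{t'}(g))\,,\qquad y(R_t(g))=e^{-\lambda_1t}y(g)\,. \label{y}
\end{equation}
This is the most marginal non-linear scaling field in the sense of Wegner \cite{Wegner}. Resonances among the $\lambda_a$ do not obstruct its construction. We assume $y(\bar g)\neq0$. Since $\nabla y$ has the rank of $\Pi$, this excludes only a submanifold of positive codimension.

Now put $t=\ln(\mu/k)$ and multiply (\ref{defN}), in the form $U(R_{t+\zeta}(g))=U(R_t(\bar g_k))$, by $e^{2\lambda_1t}$. As $t\to\infty$ the equation converges, uniformly for small complex $\zeta$ and $\delta g$, to $e^{-2\lambda_1\zeta}\,y(g)\cdot y(g)=|y(\bar g_k)|^2$. The root is simple, so by Hurwitz's theorem $\zeta$ converges together with all its derivatives:
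\begin{equation}
\zeta\big|_{\mu=\infty}=\frac{1}{\lambda_1}\ln\frac{|y(g)|}{|y(\bar g_k)|}\,. \label{late}
\end{equation}
Every correlator (\ref{master}) of $\zeta$ therefore has a finite late time limit.

For simple $\lambda_1$, the identity $\beta\cdot\nabla y=-\lambda_1y$ shows that $y$ depends on $g_1$ alone if and only if $\beta_1$ does. This means $C_{1bc}=0$ for $(b,c)\neq(1,1)$. In all other cases the remaining couplings enter the late time curvature perturbation.

\section{Long wavelength behaviour} \label{Sec:IR}

In this section $t=\ln k$ and $\mu=\infty$.

\subsection{Spectral tilt}

Let $T_n(t)=\nabla^n\cN(\bar g(t))$. Differentiating (\ref{clock}) $n$ times gives transport equations, of the type used in the bulk in Ref.~\cite{YST}:
\begin{equation}
\dot T_{a_1\dots a_n}=-\sum_i\Gamma_{a_ib}\,T_{b\,a_1\dots\hat a_i\dots a_n}
-\sum_{i<j}C_{a_ia_jb}\,T_{b\,a_1\dots\hat a_i\dots\hat a_j\dots a_n}\,. \label{transport}
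\end{equation}
Hats mark omitted indices. For $n=1$ this yields
\begin{equation}
n_s-1=-2\,\frac{T_1\cdot\Gamma T_1}{|T_1|^2}\,. \label{tilt}
\end{equation}
As $k\to\infty$ we have $\Gamma\to-\Lambda$ and $\nabla y\to\Pi$, so $n_s-1\to2\lambda_1$ whatever the mixing.

For $k\to0$, set $\tau=-t$ and $S_n=e^{-n\omega\tau}T_n$, with $S_0=0$. Then
\begin{equation}
\frac{\dd S_n}{\dd\tau}=B_nS_n+r_n\,,\qquad B_n=\sum_{i=1}^n\Gamma_*^{(i)}-n\omega\,,\qquad
|r_n|\leq K_ne^{-\delta\tau}\big(|S_n|+|S_{n-1}|\big)\,,
\end{equation}
for some $\delta>0$, where $\Gamma_*^{(i)}$ acts on the $i$th index. The bound on $r_n$ uses $\omega>0$ and the exponential decay of $\Gamma-\Gamma_*$.

The operator $B_n$ is symmetric and non-positive. Gr\"onwall's inequality and induction on $n$ show that $S_n$ is bounded, so $r_n$ is integrable. By variation of constants, $S_n$ converges to an element of the kernel of $B_n$. Taking $\omega$ to be simple, with unit eigenvector $e_*$, we find
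\begin{equation}
\lim_{k\to0}k^{n\omega}\,\nabla^n\cN(\bar g_k)=F_n\,e_*^{\otimes n} \label{Fn}
\end{equation}
for finite constants $F_n$.

If $F_1\neq0$, Eqs.~(\ref{omega}), (\ref{NL}) and (\ref{tilt}) give, as $k\to0$,
\begin{equation}
n_s-1\to-2\omega\leq-2\lambda_1\,,\qquad
\frac65\fNL\to\frac{F_2}{F_1^2}\,,\qquad
\frac{54}{25}\gNL\to\frac{F_3}{F_1^3}\,. \label{IR}
\end{equation}
The spectrum is thus at least as red in the IR as it is blue in the UV. The degrees of a tree sum to $2(n-1)$, so all trees in (\ref{master}) scale alike. The correlators approach those of $\zeta=\sum_nF_n\chi^n/n!$, where $\chi$ is one Gaussian field with spectrum $\cP_0k^{-2\omega}$. In particular $\tau_{\rm NL}\to(6\fNL/5)^2$.

When $g_*$ has a single irrelevant direction, as for the flow constructed in Sec.~\ref{SSec:FP}, $F_1\neq0$ is automatic. In that case $|\beta|=O(k^\omega)$, while $|T_1|\geq1/|\beta|$ by (\ref{clock}). In the separable model of Ref.~\cite{GSU} with distinct $\lambda_a$, on the other hand, $\omega=\lambda_A$ but $y$ depends only on $g_1$. Then $F_1=0$ and the tilt is $-2\lambda_1$. We now show that mixing removes this zero.

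\subsection{Non-negative OPE coefficients} \label{SSec:positive}

For the rest of this section we assume that $A\geq2$, $\lambda_1<\lambda_2$, and
\begin{equation}
C_{abc}\geq0\,,\qquad g_{*a}>0\qquad\text{for all }a,b,c\,. \label{positive}
\end{equation}
We also assume that the operators cannot be split into two groups with vanishing mixed coefficients. The mixing need not be small.

The off-diagonal entries of $\Gamma_*$ are now non-negative, and $\Gamma_*$ is irreducible. By the Perron--Frobenius theorem, $\omega$ is simple and all $e_{*a}$ can be taken positive. Contracting (\ref{Euler}) with $e_*$ gives
\begin{equation}
\omega=\frac{\sum_a\lambda_a\,e_{*a}g_{*a}}{\sum_ae_{*a}g_{*a}}\,,\qquad\text{so that}\qquad\lambda_1<\omega<\lambda_A\,. \label{average}
\end{equation}

The trajectory starts in the positive orthant and stays there, because $e^{\lambda_at}g_a$ cannot decrease while $g\geq0$. In particular $y(\bar g)\geq\bar g_1>0$.

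The key property is that \emph{near each point of the trajectory, $y$ is a uniform limit of polynomials with non-negative coefficients}. The same structure underlies the generating functions of branching processes \cite{AN}. To prove it, note that for $0<\epsilon<1/\lambda_A$ the map $g\mapsto(1-\epsilon\Lambda)g+\epsilon Q(g)$ has non-negative coefficients, and so do its iterates. By the convergence of Euler's method, these iterates approximate $R_t$ uniformly on the complex neighbourhood of Sec.~\ref{SSec:late}. Finally, $y$ is the uniform limit of the first component of $e^{\lambda_1t}R_t$.

It follows that all partial derivatives of $y$ are non-negative on the trajectory. Hence $T_1=\nabla y/\lambda_1y$ has non-negative components, and it is non-zero by (\ref{clock}). The quantity $p=e_*\cdot T_1$ is then positive, with $|T_1|\leq p/\min_ae_{*a}$. From (\ref{transport}),
\begin{equation}
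\left|\frac{\dd}{\dd t}\ln\big(e^{\omega t}p\big)\right|=\frac{|e_*\cdot(\Gamma-\Gamma_*)T_1|}{p}\leq\frac{\|\Gamma-\Gamma_*\|}{\min_ae_{*a}}\,.
\end{equation}
The right side is integrable at $t=-\infty$, so $F_1>0$. The long wavelength tilt is therefore $-2\omega$, with $\omega$ the weighted average (\ref{average}).

Now add to a separable model with distinct $\lambda_a$ an arbitrarily small non-negative mixing that connects all the operators. The fixed point and the trajectory persist, and $\omega$ is close to $\lambda_A$. The tilt at $k\to0$ jumps from $-2\lambda_1$ to approximately $-2\lambda_A$. It is now set by the least marginal operator instead of the most marginal one. As the mixing is removed, the onset of this regime recedes to infinite wavelength.

\subsection{Bounds on non-Gaussianity}

Substituting (\ref{late}) in (\ref{NL}) and using $y_a\geq0$, $y_{ab}\geq0$, we find on all scales
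\begin{equation}
\frac65\fNL=\lambda_1\left(\frac{y\,y_ay_by_{ab}}{|\nabla y|^4}-1\right)\geq-\lambda_1\,. \label{allscales}
\end{equation}
Equality is approached as $k\to\infty$. A large $\fNL$ must therefore be positive.

Much more holds at long wavelengths. Define $w_a=k^\omega e_{*a}/\bar g_{ka}>0$ and
\begin{equation}
Y_k(\chi)=\frac{y\big(\bar g_{k1}e^{\chi w_1},\dots,\bar g_{kA}e^{\chi w_A}\big)}{y(\bar g_k)}\,,\qquad m_j(k)=\partial_\chi^jY_k(0)\,.
\end{equation}
Each monomial in a polynomial approximating $y$ contributes a positive multiple of $e^{\chi z}$, with $z\geq0$. The $m_j(k)$ are thus limits of moments of positive measures on $[0,\infty)$, and the Hankel matrices $(m_{i+j})$ and $(m_{i+j+1})$ are positive semi-definite.

By (\ref{late}), $\ln Y_k$ is $\lambda_1$ times the change in $\cN$. Its $n$th derivative at $\chi=0$ is a sum of terms in which $T_l$, with $l\leq n$, is contracted with $l$ vectors of the form $\bar g_{ka}w_a^{n_i}$, where $\sum n_i=n$. By (\ref{Fn}) such a term is $O(k^{(n-l)\omega})$. Only $l=n$ survives as $k\to0$, and
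\begin{equation}
\lim_{k\to0}\partial_\chi^n\ln Y_k(0)=\lambda_1F_n\,.
\end{equation}
The $m_j(k)$ therefore converge, and their limits $m_j$ are generated by the formal series
\begin{equation}
\sum_{j\geq0}\frac{m_j\chi^j}{j!}=\exp\Big(\lambda_1\sum_{n\geq1}\frac{F_n\chi^n}{n!}\Big)\,,\qquad\text{with}\qquad
(m_{i+j})\geq0\,,\quad(m_{i+j+1})\geq0\,. \label{Hankel}
\end{equation}
By Stieltjes' theorem, these two matrix conditions say that \emph{the numbers $\lambda_1F_n$ are the cumulants of a non-negative random variable}. This constrains the local non-Gaussianity at every order.

The first conditions are $m_0m_2\geq m_1^2$ and $m_1m_3\geq m_2^2$. They read
\begin{equation}
F_2\geq0\,,\qquad F_1F_3\geq F_2^2-\lambda_1F_1^2F_2\,,
\end{equation}
and with (\ref{IR}) they become the bounds (\ref{intro}). Appendix~\ref{App:weak} shows that $\fNL$ can be much larger than $\lambda$ within this class. It also shows that one negative OPE coefficient can make $\fNL$ large and negative, so the sign condition cannot be dropped.

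\section{Spectra for a non-separable example} \label{Sec:example}

The standard solvable multi-field models have a separable potential or Hubble rate \cite{Sasaki,BT,GUV}. We now solve a family whose flow does not separate.

\subsection{Solution of the flow}

Collect $A=m(m+1)/2$ couplings in a real symmetric $m\times m$ matrix $X$, with $|g|^2=\tr X^2$. Let $\nu={\rm diag}(\nu_1,\dots,\nu_m)$ with $0<\nu_1<\dots<\nu_m$, and take
\begin{equation}
U=-\tr\nu X^2+\frac13\tr X^3\,,\qquad \dot X=-\nu X-X\nu+X^2\,. \label{Riccati}
\end{equation}
This Riccati equation is the matrix version of the double-trace beta function \cite{Witten}. We use it only as a choice of OPE data. The anomalous dimensions are $\nu_i+\nu_j$, so $\lambda_1=2\nu_1$. The product defined by $C_{abc}$ is the anticommutator. For $m\geq2$ it is not associative, so no rotation of the couplings makes it separable.

Set $D=(2\nu)^{-1}$ and $G=(X^{-1}-D)^{-1}$. Since $\dd X^{-1}/\dd t=\nu X^{-1}+X^{-1}\nu-1$, the matrix $G$ obeys $\dot G=-\nu G-G\nu$. Hence
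\begin{equation}
X=(G^{-1}+D)^{-1}\,,\qquad G_{ij}=2\rho_{ij}\sqrt{\nu_i\nu_jx_ix_j}\,,\qquad x_j=(k/\mu_j)^{-2\nu_j}\,,
\end{equation}
where the $\mu_j$ are pivot scales and $\rho$ is a constant positive definite matrix with unit diagonal. These trajectories run from $X=2\nu$, where $\omega=2\nu_m$, to $X=0$. Differentiating gives $\delta G=(1+GD)\delta X(1+DG)$, so
\begin{equation}
M\,\delta X=L\,\delta X\,L^T\,,\qquad L=(1+G_\mu D)^{-1}(\mu/k)^{-\nu}(1+G_kD)\,.
\end{equation}
With (\ref{spectra}), this gives the adiabatic and entropy spectra at all times.

\subsection{Power spectrum and non-Gaussianity}

The scaling field is $y=G_{11}$. In terms of $K=(2\nu-X)^{-1}=D+DGD$ it is $y=\lambda_1^2K_{11}-\lambda_1$. Under a finite change $\delta X$, the matrix $K$ changes by $K\delta X(1-K\delta X)^{-1}K$. With $v_j=\lambda_1K_{j1}=\delta_{j1}+G_{j1}/2\nu_j$, Eq.~(\ref{late}) becomes
\begin{equation}
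\zeta=\frac{1}{\lambda_1}\ln\left[1+\frac{v^T\delta X\,(1-K\delta X)^{-1}v}{G_{11}}\right]\,. \label{exact}
\end{equation}
Inserted in (\ref{master}), this gives every late time correlator. The gradient is $\nabla\cN=vv^T/\lambda_1G_{11}$, and so
\begin{equation}
\cP_\zeta(k)=\frac{\cP_0}{\lambda_1^4}\left[\frac{(1+x_1)^2}{x_1}+\sum_{j=2}^m\frac{\nu_1}{\nu_j}\,\rho_{1j}^2\,x_j\right]^2\,. \label{Pexact}
\end{equation}
For $\rho_{1j}=0$ this is the late time spectrum of Ref.~\cite{GSU}. For any $\rho_{1m}\neq0$ the term $j=m$ dominates at small $k$ and the tilt is $-4\nu_m=-2\omega$, in agreement with (\ref{IR}).

The parameters $\fNL$ and $\gNL$ involve only derivatives along $\nabla\cN$. Setting $\delta X=\chi\,vv^T/(v^TKv)$ in (\ref{exact}),
\begin{equation}
\lambda_1\zeta=\ln\big(1-(1-\xi)\chi\big)-\ln(1-\chi)\,,\qquad \xi(k)=\frac{|v|^4}{G_{11}\,v^TKv}\,.
\end{equation}
It follows that
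\begin{equation}
\frac65\fNL=\lambda_1\left(\frac2\xi-1\right)\,,\qquad
\frac{54}{25}\gNL=\lambda_1^2\left(\frac{6}{\xi^2}-\frac6\xi+2\right)\,.
\end{equation}
Eliminating $\xi$ gives
\begin{equation}
\gNL=\fNL^2+\frac{25}{108}\lambda_1^2 \label{consistency}
\end{equation}
for all $m$, all $k$ and all the trajectories above.

As $k\to0$ with $\rho_{1m}\neq0$, the component $v_m$ dominates and $v^TKv\simeq G_{mm}v_m^2/4\nu_m^2$. Thus $\xi\to\rho_{1m}^2$ and $\fNL\to\frac56\lambda_1(2/\rho_{1m}^2-1)$. Small off-diagonal couplings give large non-Gaussianity, although all slow-roll parameters stay small. The off-diagonal couplings vanish at the IR fixed point, so these models lie outside the class (\ref{positive}), but they also obey (\ref{intro}).

\section{Concluding remarks} \label{Sec:conclusions}

We have computed the primordial correlators of holographic multi-field inflation for arbitrary operator mixing and any number of external points. At leading order they depend only on the two- and three-point data of the CFT and on the trajectory. The curvature perturbation is conserved exactly when the deformation closes under the OPE, and it tends at late times to the logarithm of a non-linear scaling field.

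Mixing is not a small correction to the separable model. However weak, it can transfer control of the longest wavelengths from the most marginal operator to the least marginal one, and generate large local non-Gaussianity. When the OPE coefficients are non-negative, the tilt obeys (\ref{average}) and the non-Gaussianity obeys the moment inequalities (\ref{Hankel}).

Our results rest on the holographic dictionary and on renormalised conformal perturbation theory. They hold at leading order in $\lambda$ and $1/c_0$, for momenta of comparable size. We have treated $\lambda_a$ and $C_{abc}$ as free data and have not constructed CFTs that realise them. We also do not know whether the coefficient $2/3$ in (\ref{intro}) is optimal. It would be interesting to settle this, and to find what becomes of the bounds at the next order, where the four-point functions of the CFT enter.

\appendix

\section{Weak mixing} \label{App:weak}

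Take $A=2$ with $\lambda_1<\lambda_2$ and $C_{111},C_{222}>0$. Switch on $C_{112}=\varepsilon$, of either sign, keeping $C_{122}=0$. At $\varepsilon=0$,
\begin{equation}
\bar g_a=\frac{g_{*a}}{1+z_a}\,,\qquad z_a=(k/\mu_a)^{\lambda_a}\,,\qquad g_{*a}=\frac{2\lambda_a}{C_{aaa}}\,,\qquad\omega=\lambda_2\,.
\end{equation}
For small $\varepsilon$ we follow the trajectory through a chosen point of this curve.

To compute the $F_n$, consider the neighbouring solutions $\bar g+e^{\omega t}u$ defined by
\begin{equation}
u(t)=\chi e_*+\int_{-\infty}^t\dd t'\,e^{(\Gamma_*-\omega)(t-t')}\Big[(\Gamma(\bar g)-\Gamma_*)u+e^{\omega t'}Q(u)\Big]\,.
\end{equation}
For sufficiently negative $t$ the right side is a contraction in the supremum norm, uniformly for small $\chi$ and $\varepsilon$. So $\Delta=e^{\omega t}u$ is smooth in both parameters. By (\ref{clock}), the difference $F(\chi)=\cN(\bar g+\Delta)-\cN(\bar g)$ is independent of $t$. Letting $t\to-\infty$ and using (\ref{Fn}) shows that $F_n=F^{(n)}(0)$.

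At $\varepsilon=0$ we have $\Delta_1=0$. After a constant rescaling of $\chi$, which does not affect $\fNL$, the second coupling is $g_2(\chi)=g_{*2}/[1+z_2(1-\chi)]$. At first order,
\begin{equation}
\dot\Delta_1=\Gamma_{11}\Delta_1+\varepsilon\,\bar g_1\big[g_2(\chi)-g_2(0)\big]\,.
\end{equation}
The homogeneous solution $\beta_1\sim e^{\lambda_1t}$ is excluded by $\Delta=O(e^{\omega t})$ as $t\to-\infty$. At late times $y=g_1+O(|g|^2)$, so $F=-\lim_{t\to\infty}\Delta_1/\beta_1$ to this order.

Now $-\bar g_1/\beta_1=(1+rz_2^{-\alpha})/\lambda_1$, with $\alpha=\lambda_1/\lambda_2$ and $r=(\mu_1/\mu_2)^{\lambda_1}$. Therefore
\begin{align}
F(\chi)&=\frac{\varepsilon g_{*2}}{\lambda_1\lambda_2}\int_0^\infty\frac{\dd z}{z}\,(1+rz^{-\alpha})\left[\frac{1}{1+z(1-\chi)}-\frac{1}{1+z}\right]+O(\varepsilon^2)\nonumber\\
&=\frac{2\varepsilon}{\lambda_1C_{222}}\left[-\ln(1-\chi)+\frac{\pi r}{\sin\pi\alpha}\big(1-(1-\chi)^\alpha\big)\right]+O(\varepsilon^2)\,.
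\end{align}
Thus $F_1\neq0$ for small $\varepsilon\neq0$ of either sign, and the long wavelength tilt is $-2\lambda_2+O(\varepsilon)$. With $b=\pi\alpha r/\sin\pi\alpha$,
\begin{equation}
\lim_{k\to0}\fNL=\frac{5\lambda_1C_{222}}{12\,\varepsilon}\,\frac{1+(1-\alpha)b}{(1+b)^2}\,\big(1+O(\varepsilon)\big)\,.
\end{equation}
This grows without bound as the mixing is reduced, and it has the sign of $C_{112}$.

\begin{thebibliography}{99}
\bibitem{Strominger} A.~Strominger, ``The dS/CFT correspondence,'' hep-th/0106113.
\bibitem{Maldacena} J.~Maldacena, ``Non-Gaussian features of primordial fluctuations in single field inflationary models,'' astro-ph/0210603.
\bibitem{MS} P.~McFadden and K.~Skenderis, ``Holography for cosmology,'' arXiv:0907.5542.
\bibitem{BMS} A.~Bzowski, P.~McFadden and K.~Skenderis, ``Holography for inflation using conformal perturbation theory,'' arXiv:1211.4550.
\bibitem{GU13} J.~Garriga and Y.~Urakawa, ``Inflation and deformation of conformal field theory,'' arXiv:1303.5997.
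\bibitem{McFadden} P.~McFadden, ``On the power spectrum of inflationary cosmologies dual to a deformed CFT,'' arXiv:1308.0331.
\bibitem{Isono} H.~Isono, T.~Noumi, G.~Shiu, S.~Wong and S.~Zhou, ``Holographic non-Gaussianities in general single-field inflation,'' arXiv:1610.01258.
\bibitem{GU14} J.~Garriga and Y.~Urakawa, ``Holographic inflation and the conservation of $\zeta$,'' arXiv:1403.5497.
\bibitem{GU16} J.~Garriga and Y.~Urakawa, ``Consistency relations and conservation of $\zeta$ in holographic inflation,'' arXiv:1606.04767.
\bibitem{GSU} J.~Garriga, K.~Skenderis and Y.~Urakawa, ``Multi-field inflation from holography,'' JCAP 01 (2015) 028, arXiv:1410.3290.
\bibitem{GUV} J.~Garriga, Y.~Urakawa and F.~Vernizzi, ``$\delta N$ formalism from superpotential and holography,'' arXiv:1509.07339.
\bibitem{ACDP} A.~Ach\'ucarro, S.~C\'espedes, A.-C.~Davis and G.~A.~Palma, ``Constraints on holographic multi-field inflation and models based on the Hamilton-Jacobi formalism,'' arXiv:1809.05341.
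\bibitem{Starobinsky} A.~A.~Starobinsky, JETP Lett.\ 42 (1985) 152.
\bibitem{SS} M.~Sasaki and E.~D.~Stewart, ``A general analytic formula for the spectral index of the density perturbations produced during inflation,'' astro-ph/9507001.
\bibitem{LR} D.~H.~Lyth and Y.~Rodr\'iguez, ``The inflationary prediction for primordial non-Gaussianity,'' astro-ph/0504045.
\bibitem{BKSW} C.~T.~Byrnes, K.~Koyama, M.~Sasaki and D.~Wands, ``Diagrammatic approach to non-Gaussianity from inflation,'' arXiv:0705.4096.
\bibitem{DRS} M.~Dias, R.~H.~Ribeiro and D.~Seery, ``The $\delta N$ formula is the dynamical renormalization group,'' arXiv:1210.7800.
\bibitem{EMST} J.~Elliston, D.~J.~Mulryne, D.~Seery and R.~Tavakol, ``Evolution of $f_{\rm NL}$ to the adiabatic limit,'' arXiv:1106.2153.
\bibitem{STYY} T.~Suyama, T.~Takahashi, M.~Yamaguchi and S.~Yokoyama, ``On classification of models of large local-type non-Gaussianity,'' arXiv:1009.1979.
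\bibitem{SY} T.~Suyama and M.~Yamaguchi, ``Non-Gaussianity in the modulated reheating scenario,'' arXiv:0709.2545.
\bibitem{Green} D.~Green, Y.~Huang, C.-H.~Shen and D.~Baumann, ``Positivity from cosmological correlators,'' arXiv:2310.02490.
\bibitem{RS} S.~Rychkov and A.~Stergiou, ``General properties of multiscalar RG flows in $d=4-\varepsilon$,'' arXiv:1810.10541.
\bibitem{Osborn} H.~Osborn, Nucl.\ Phys.\ B 363 (1991) 486.
\bibitem{Nakayama} Y.~Nakayama, ``Consistency of local renormalization group in $d=3$,'' arXiv:1307.8048.
\bibitem{KN} S.~Kawai and Y.~Nakayama, ``Improvement of energy-momentum tensor and non-Gaussianities in holographic cosmology,'' arXiv:1403.6220.
\bibitem{GWBM} C.~Gordon, D.~Wands, B.~A.~Bassett and R.~Maartens, ``Adiabatic and entropy perturbations from inflation,'' astro-ph/0009131.
\bibitem{Wegner} F.~J.~Wegner, ``Corrections to scaling laws,'' Phys.\ Rev.\ B 5 (1972) 4529.
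\bibitem{YST} S.~Yokoyama, T.~Suyama and T.~Tanaka, ``Primordial non-Gaussianity in multi-scalar inflation,'' arXiv:0711.2920.
\bibitem{AN} K.~B.~Athreya and P.~E.~Ney, \emph{Branching Processes}, Springer (1972).
\bibitem{Sasaki} M.~Sasaki, ``Nonlinear curvature perturbations in an exactly soluble model of multi-component slow-roll inflation,'' astro-ph/0702182.
\bibitem{BT} C.~T.~Byrnes and G.~Tasinato, ``Non-Gaussianity beyond slow roll in multi-field inflation,'' arXiv:0906.0767.
\bibitem{Witten} E.~Witten, ``Multi-trace operators, boundary conditions, and AdS/CFT correspondence,'' hep-th/0112258.
\end{thebibliography}

\end{document}
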